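\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{nta}[equation]{Notation}
\newtheorem{cns}[equation]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\hK}{\widehat K}
\newcommand{\hQ}{\widehat Q}
\newcommand{\THH}{\mathrm{THH}}
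\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\KCS}{\mathrm{KCS}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Ka}{\mathrm{Ka}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\trc}{\mathrm{trc}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand\define[1]{\emph{\textbf{#1}}}

\title{Differential $K$-theory, Whitehead torsion, and the cyclotomic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a differential $K$-theory spectrum for an algebra $A$ over a field of any characteristic, using only the algebraic $K$-theory of nilpotent thickenings of $A$. The main theorem says that in degrees $m\geq2$ the continuous $K$-theory of the free product $A*A$, completed along the diagonal, is $K_m(A)\oplus\TC_m(A)$, and that the difference of the two inclusions of $A$ is the cyclotomic trace. This gives a differential cohomology hexagon in which topological cyclic homology replaces de~Rham cohomology. We also show that Karoubi--Chern--Simons forms are logarithms of Whitehead torsions, and that the even and odd differential $K$-groups of a compact manifold are algebraic $K$-groups.
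\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class in differential $K$-theory consists of a $K$-theory class together with a differential form that represents its Chern character. The theory is where Chern--Simons forms, eta invariants and Ramond--Ramond fields live. It has homotopy-theoretic models \cite{HS,BNV} and geometric ones \cite{FL,SS,TWZ}. In the familiar constructions, a complex of forms and a Chern character are supplied first, and $K$-theory is then glued to the forms along that character.

Park, Parzygnat, Redden and Stoffel \cite{PPRS} asked for an algebraic and fully noncommutative version of the theory. From Karoubi's Chern character \cite{Ka} they built a differential $K_0$-group of an algebra, which recovers the usual group for a manifold. Their construction is confined to degree zero and to characteristic zero, and they leave open the variant based on Connes' Chern character in cyclic homology. The differential algebraic $K$-theory of Bunke and Gepner \cite{BG} is a spectrum, but it is defined on the site of smooth manifolds. One would like a spectrum attached to the algebra alone. In characteristic $p$ its Chern character should be the cyclotomic trace $\trc:K\to\TC$, whose usual construction does not resemble Chern--Weil theory at all.

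We show that such a spectrum exists, and that no Chern character has to be supplied. Let $Q=A*A$ be the free product over the prime field, let $\theta_0,\theta_1:A\to Q$ be the two inclusions, and let $J$ be the kernel of the fold map $Q\to A$. The tower $Q/J^n$ is the noncommutative formal neighborhood of the diagonal. Following Grothendieck \cite{Gr}, we regard a connection on an object as an identification of its two pullbacks to this neighborhood. The spectrum of $K$-theory classes with connection is then
\[
\hK(A)=\fib\Big(\theta_{1*}-\theta_{0*}:K(A)\longrightarrow\varprojlim_nK(Q/J^n,J/J^n)\Big).
\]
Our main result, Theorem~\ref{THM.main}, identifies this map. For every algebra $A$ over a field there are natural isomorphisms
\[
\pi_m\varprojlim_nK(Q/J^n,J/J^n)\cong\TC_m(A)\qquad(m\geq2),
\]
under which $\theta_{1*}-\theta_{0*}$ is the cyclotomic trace. For $m=1$ the left side contains $\TC_1(A)$, just as odd forms modulo exact forms contain odd cohomology. It follows that $\hK_0(A)$ sits in a differential cohomology hexagon, and that the higher groups $\hK_m(A)$ are those of the fiber of the cyclotomic trace (Theorem~\ref{THM.hexagon}). In characteristic zero $\TC$ is negative cyclic homology, so this provides a cyclic version of the kind asked for in \cite{PPRS}.

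The same construction accounts for the classical secondary invariants. A connection $D$ on a projective module gives an isomorphism $\phi_D$ between its two pullbacks. We prove that the Karoubi--Chern--Simons form of two connections is, up to normalization, the logarithm of the Whitehead torsion of $\phi_{D_1}\phi_{D_0}^{-1}$ (Theorem~\ref{THM.torsion}). For a compact manifold $X$, this exhibits $\hK^0(X)$ as a relative algebraic $K$-group (Theorem~\ref{THM.manifold}). The odd group is simpler still. It is the abelianization of a general linear group,
\[
\hK^{-1}(X)\cong K_1\big(\Om^{\even}(X),\circ\big),\qquad\om\circ\eta=\om\wedge\eta-d\om\wedge d\eta,
\]
where the ring on the right carries no topology (Theorem~\ref{THM.odd}).

Several ingredients come from earlier work. The algebra $Q$, and the use of $\theta_{1*}-\theta_{0*}$ in $K$-theory, are due to Cuntz \cite{Cu}. Connes and Cuntz \cite{CC} related traces on $J$ to cyclic cocycles. Cuntz and Quillen \cite{CQ1,CQ2} described $Q$ by differential forms and obtained Chern character forms from Fedosov products. The closest precedent for our main theorem is due to Corti\~nas \cite{Co1,Co2}. He identified the fiber of the rational Goodwillie--Jones character with the cohomology of $K$-theory on a noncommutative infinitesimal site, computed it from quasi-free presentations, and used the tower $Q/J^n$ as a cylinder. Our argument in characteristic zero is in the same spirit. The main difficulty lies in characteristic $p$, where we prove a form of the Segal conjecture for this tower, with no regularity or finiteness assumption on $A$. The result is an analogue for $\TC$ of Hesselholt's description of $\mathrm{TR}$ by curves in $K$-theory \cite{He}. We make no claim about rings of mixed characteristic. Also, our higher groups treat $A$ as a discrete algebra, and we do not identify them with those of the Hopkins--Singer spectrum.

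Section~\ref{SEC.prelim} recalls the construction of \cite{PPRS}, the structure of $Q$, and the facts about $\TC$ that we use. Section~\ref{SEC.core} proves the main theorem. Section~\ref{SEC.diffK} constructs the differential $K$-theory spectrum, its cycle maps and its hexagon. Appendix~\ref{SEC.odd}, which can be read independently, treats the odd group of a manifold.

\section{Preliminaries}\label{SEC.prelim}

This section fixes notation and collects what we need about noncommutative differential $K$-theory (Section~\ref{SEC.PPRS}), free products (Section~\ref{SEC.Cuntz}), and trace methods (Section~\ref{SEC.TC}).

\begin{nta}
Throughout, $k$ is a prime field, $\otimes$ means $\otimes_k$, and $A$ is a nonzero unital associative $k$-algebra. Every algebra over a field is an algebra over such a $k$. Put $\bar A=A/k$. An $R$-bimodule is \define{free} if it has the form $R\otimes U\otimes R$. We write $\Om^1_R=\ker(R\otimes R\to R)$ for the bimodule of universal $1$-forms. It is free as a left module and as a right module. A \define{calculus} on $A$ is a nonnegatively graded differential graded algebra $\Om$ with $\Om^0=A$. It is \define{bounded} if it vanishes in large degrees.

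The symbol $K$ denotes connective algebraic $K$-theory. Limits, fibers and cofibers of spectra are homotopical. A spectrum is \define{$d$-truncated} if its homotopy groups vanish above degree $d$. Limits, and in particular homotopy fixed points, preserve this property.
\end{nta}

\subsection{Review of noncommutative differential $K$-theory}\label{SEC.PPRS}

Let $k=\Q$ and let $\Om$ be a bounded calculus on $A$. Write $\Om_{\ab}$ for the quotient by graded commutators, and set $\cO(\Om)=\Om_{\ab}^{\odd}/d\Om_{\ab}^{\even}$. A connection on a finitely generated projective right module $M$ is a linear map $D:M\to M\otimes_A\Om^1$ with $D(ma)=D(m)a+m\otimes da$. Given two connections, put $D_t=(1-t)D_0+tD_1$. Expanding the definition in \cite[\S3.2]{PPRS} gives their \define{Karoubi--Chern--Simons form}
\begin{equation}\label{EQN.KCS}
\KCS(D_0,D_1)=\sum_{j\geq0}\frac1{j!}\int_0^1\tr\big(\dot D_t\,D_t^{2j}\big)\,dt\in\cO(\Om).
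\end{equation}

\begin{dfn}[{\cite[\S4.1]{PPRS}}]
The group $\hK_0^{\Ka}(A,\Om)$ is the Grothendieck group, under direct sum, of isomorphism classes of triples $(M,D,\om)$ with $\om\in\cO(\Om)$, modulo the relations
\[
[M,D_1,\om]=[M,D_0,\om+\KCS(D_0,D_1)].
\]
\end{dfn}

We use two results about this group. By \cite[\S4.3]{PPRS} there is an exact sequence
\begin{equation}\label{EQN.PPRS}
K_1(A)\xrightarrow{\ch_1}\cO(\Om)\xrightarrow{a}\hK_0^{\Ka}(A,\Om)\to K_0(A)\to0,
\qquad\ch_1[g]=\KCS(d,d+g^{-1}dg).
\end{equation}
By \cite[\S4.2]{PPRS}, if $\Om$ is the complex-valued de~Rham algebra of a compact manifold $X$, then $\hK_0^{\Ka}(A,\Om)$ is naturally isomorphic to the Freed--Lott group $\hK^0(X)$, formed with complex-valued forms.

\subsection{The Cuntz algebra}\label{SEC.Cuntz}

\begin{nta}
Let $Q=A*A$ be the coproduct of unital $k$-algebras, with inclusions $\theta_0$ and $\theta_1$. Let $J$ be the kernel of the fold map $Q\to A$. Set $J^0=Q$, $Q_n=Q/J^n$, and $q(a)=\theta_1(a)-\theta_0(a)$. For a $Q$-bimodule $M$ and $i,j\in\{0,1\}$, let ${}_iM_j$ be the $A$-bimodule on which $A$ acts through $\theta_i$ on the left and through $\theta_j$ on the right.
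\end{nta}

The first two parts of the following lemma are standard (compare \cite{CQ1}). The third is what drives Section~\ref{SEC.core}.

\begin{lem}\label{LEM.Q}
\leavevmode
\begin{enumerate}
\item The maps $\theta_i$ induce an isomorphism $\bigoplus_iQ\otimes_{\theta_i}\Om^1_A\otimes_{\theta_i}Q\cong\Om^1_Q$.
\item The map $Q\otimes\bar A\to J$, $x\otimes a\mapsto xq(a)$, is bijective, and so is its mirror image. Hence $J^n\cong J^{\otimes_Qn}$ is free as a left and as a right $Q$-module, and $J^n/J^{n+1}\cong A\otimes\bar A^{\otimes n}$.
\item If $n\geq0$ and $i+j+n$ is odd, then ${}_i(J^n)_j$ is a free $A$-bimodule. In particular, $Q$ is free as a one-sided $A$-module through either inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) says that a derivation on $Q$ is the same as a pair of derivations on $A$.

Extend $1$ to a basis $\{1\}\sqcup V$ of $A$. Then $Q$ has a basis of words whose letters lie alternately in $\theta_0V$ and $\theta_1V$. If a word $w$ of length $l\geq1$ ends in $\theta_iV$ and $v\in V$, then $wq(v)=\pm w\theta_{1-i}(v)$ modulo words of length at most $l$. These leading words are distinct, and the elements $q(v)$ are linearly independent. So the map in (2) is injective. The identities
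\begin{equation}\label{EQN.Leibniz}
q(ab)=\theta_{1-j}(a)\,q(b)+q(a)\,\theta_j(b)\qquad(j=0,1)
\end{equation}
show that its image is a two-sided ideal, which must be $J$. The mirror statement is proved in the same way, and the rest of (2) follows.

For (3), first let $n=0$, so that $i\neq j$. Let $U$ be the span of the words, including the empty one, that neither begin in $\theta_iV$ nor end in $\theta_jV$. The word basis shows that ${}_iQ_j\cong A\otimes U\otimes A$. Next, by \eqref{EQN.Leibniz}, the bijection in (2) is an isomorphism of $(Q,A)$-bimodules $Q\otimes_{\theta_{1-j}}\Om^1_A\cong J$, where $A$ acts on $J$ through $\theta_j$. Tensoring on the left with $J^n$ gives
\[
{}_i(J^{n+1})_j\cong{}_i(J^n)_{1-j}\otimes_A\Om^1_A.
\]
Since $\Om^1_A$ is free as a right module, $-\otimes_A\Om^1_A$ preserves free bimodules. Now use induction on $n$.
\end{proof}

\begin{cns}[compare \cite{CC,CQ1}]\label{CNS.star}
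On a calculus $\Om$ define
\[
\om*\eta=\begin{cases}\om\eta&\text{if $\om$ is even,}\\ \om(\eta-d\eta)&\text{if $\om$ is odd.}\end{cases}
\]
The Leibniz rule shows that this product is associative, and that $\theta_0(a)=a$ and $\theta_1(a)=a+da$ are homomorphisms $A\to(\Om,*)$. Set $Q_n\Om=(\Om/\Om^{\geq n},*)$ and $\hQ\Om=\varprojlim Q_n\Om$. The induced map $Q_n\to Q_n\Om$ sends $\theta_0(a_0)q(a_1)\cdots q(a_r)$ to $a_0\,da_1\cdots da_r$. By Lemma~\ref{LEM.Q}(2), it is an isomorphism when $\Om$ is the calculus $\Om_A=\bigoplus_rA\otimes\bar A^{\otimes r}$ of universal forms.
\end{cns}

\subsection{Review of topological cyclic homology}\label{SEC.TC}

We write $\HH$ for Hochschild homology over $k$, and $\T$ for the circle group. Tensor powers of bimodules inside $\HH$ and $\THH$ are derived. We use the following facts.

\begin{enumerate}
\item[(T1)] For a nilpotent ideal $I$ in a ring $R$, the cyclotomic trace $K(R,I)\to\TC(R,I)$ is an equivalence \cite{DGM}. For $\Q$-algebras this is Goodwillie's theorem \cite{Go}.

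\item[(T2)] If $k=\Q$, then $\THH=\HH$, and $\TC=\HH^{h\T}$ is negative cyclic homology. If $k=\F_p$, then
\[
\TC=\fib\big(\varphi^{h\T}-\can:\THH^{h\T}\to\THH^{t\T}\big).
\]
Here $\varphi:\THH\to\THH^{tC_p}$ is the Frobenius, and we use the equivalence $Y^{t\T}\simeq(Y^{tC_p})^{h\T}$ for bounded below $p$-complete $Y$ \cite[\S II.4]{NS}. In both cases $\TC(k)$ is $0$-truncated.

\item[(T3)] Let $k=\F_p$. Then $\pi_*\THH(k)=k[\sigma]$ with $|\sigma|=2$, and $\varphi$ identifies $\THH(k)^{tC_p}$ with $\THH(k)[\sigma^{-1}]$. The class $\sigma$ lifts to $u\in\pi_2\THH(k)^{h\T}$ with $\can(u)=pt^{-1}$ in $\pi_*\THH(k)^{t\T}=\Z_p[t^{\pm1}]$ \cite[\S IV.4]{NS}. For a $k$-algebra $R$, the spectrum $\THH(R)$ is a $\THH(k)$-module in cyclotomic spectra, and $\THH(R)/\sigma\simeq\HH(R)$.

\item[(T4)] For an $R$-bimodule $M$, applying the Tate diagonal to each term of the cyclic bar construction gives a map
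\[
\varphi:\THH(R,M)\to\THH(R,M^{\otimes_Rp})^{tC_p}.
\]
It is natural in the pair $(R,M)$, and for $M=R$ it is the Frobenius. See \cite[Theorem~D]{KMN} and \cite[Chapter~III]{NS}.

\item[(T5)] Homotopy orbits for $C_p$ and $\T$ commute with limits of uniformly bounded below towers, because $BC_p$ and $B\T$ have finite skeleta. Hence so do the Tate constructions.
\end{enumerate}

\section{The cyclotomic trace and the Cuntz algebra}\label{SEC.core}

In this section we compare $\TC(A)$ with the $K$-theory of the tower $Q_n$. Let $C_n$ be the total cofiber of the square
\begin{equation}\label{EQN.square}
\vcenter{\xymatrix{
\THH(k)\ar[r]\ar[d]&\THH(A)\ar[d]^{\theta_1}\\
\THH(A)\ar[r]^{\theta_0}&\THH(Q_n),
}}
\end{equation}
and let $C=\varprojlim C_n$. Define $\bar C$ in the same way with $\HH$ in place of $\THH$. Thus $\bar C=C$ in characteristic zero, and $\bar C=C/\sigma$ in characteristic $p$. Our goal is to prove that $\varprojlim\TC(C_n)$ is $1$-truncated.

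\subsection{Hochschild homology of the tower}

The first step moves the dependence on $n$ into the coefficients. Arguments of this kind are familiar from the excision theorems of Cuntz--Quillen \cite{CQ3} and Geisser--Hesselholt \cite{GH}.

\begin{lem}\label{LEM.pro}
For every $s\geq1$, the maps of pairs $(Q,Q_n)\to(Q_n,Q_n)$ induce an equivalence
\[
\varprojlim_n\THH\big(Q,Q_n^{\otimes_Qs}\big)\xrightarrow{\ \simeq\ }\varprojlim_n\THH\big(Q_n,Q_n^{\otimes_{Q_n}s}\big).
\]
The same holds for $\HH$.
\end{lem}

\begin{proof}
Put $E_n=Q_n\otimes^L_QQ_n$. By base change, the $n$th term on the left is $\THH(Q_n,E_n^{\otimes_{Q_n}s})$, and the map is induced by the multiplication $E_n\to Q_n$. Since $J^n$ is a free one-sided module, the fiber of $E_n\to Q_n$ is $\Sigma N_n$ with $N_n=J^n/J^{2n}$. So the fiber of the $n$th map has a filtration of length $s$, natural in $n$, with quotients
\[
\THH\big(Q_n,\Sigma N_n\otimes^L_{Q_n}E_n^{\otimes_{Q_n}j}\big),\qquad0\leq j<s.
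\]
The transition map $N_{2n}\to N_n$ is zero. Hence the transition maps from index $2n$ to index $n$ are null on these quotients, and their limits vanish. The proof for $\HH$ is identical.
\end{proof}

\begin{prp}\label{PRP.HH}
The spectrum $\bar C$ is $1$-truncated.
\end{prp}

\begin{proof}
For a bimodule $M$ over an algebra $R$, the cofiber of $M\to\HH(R,M)$ is $\Sigma\,\Om^1_R\otimes^L_{R\otimes R^{\mathrm{op}}}M$. Since $Q$ is flat over $A$ on both sides, Lemma~\ref{LEM.Q}(1) shows that for every $Q$-bimodule $M$ the spectrum $\HH(Q,M)$ is the pushout of
\[
\HH(A,{}_0M_0)\longleftarrow M\longrightarrow\HH(A,{}_1M_1).
\]
By Lemma~\ref{LEM.pro}, we may compute $\bar C$ with $\HH(Q,Q_n)$ in place of $\HH(Q_n)$. As ${}_i(Q_n)_i=\theta_i(A)\oplus{}_i(J/J^n)_i$, the resulting total cofiber is the pushout of
\[
\HH\big(A,{}_0(J/J^n)_0\big)\longleftarrow Q_n/k\longrightarrow\HH\big(A,{}_1(J/J^n)_1\big).
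\]
For odd $n$, both ${}_iJ_i$ and ${}_i(J^n)_i$ are free by Lemma~\ref{LEM.Q}(3). The two outer terms are therefore $1$-truncated. The middle term is concentrated in degree zero, so the pushout is $1$-truncated. Now take the limit over odd $n$.
\end{proof}

\subsection{The Frobenius}

In this subsection $k=\F_p$. Here a bound on Hochschild homology does not suffice, and we must also control the Frobenius. For an algebra $R$ and a bimodule $M$, set
\[
S(R,M)=\fib\big(\varphi:\THH(R,M)\to\THH(R,M^{\otimes_Rp})^{tC_p}\big).
\]

\begin{lem}\label{LEM.S}
\leavevmode
\begin{enumerate}
\item The functor $S(R,-)$ takes short exact sequences to fiber sequences.
\item Let $B\to R$ be a homomorphism with $R$ flat as a right $B$-module, and let $N$ be a $(B,R)$-bimodule. Then $S(B,N)\to S(R,R\otimes_BN)$ is an equivalence.
\item If $M$ is a free bimodule, then $S(R,M)$ is $0$-truncated.
\end{enumerate}
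\end{lem}

\begin{proof}
(1) The source of $\varphi$ is exact in $M$. A sub-bimodule $M'\subset M$ with quotient $M''$ induces a finite $C_p$-equivariant filtration of $\THH(R,M^{\otimes_Rp})$. The two extreme quotients are the corresponding spectra for $M'$ and $M''$. The others are induced from the trivial subgroup, so the Tate construction kills them. This is the argument of \cite[Proposition~III.1.1]{NS}.

(2) For every $s\geq1$ we have $(R\otimes_BN)^{\otimes_Rs}\simeq R\otimes_BN^{\otimes_Bs}$. For every $(B,R)$-bimodule spectrum $N'$, the natural map $\THH(B,N')\to\THH(R,R\otimes_BN')$ is an equivalence. Apply this with $s=1$ and $s=p$.

(3) By (2) with $B=k$, it suffices to treat $S(k,U)$ for a vector space $U$. The case $U=k$ follows from (T3), and the finite-dimensional case then follows from (1). In general, choose a basis $\beta$ of $U$. Then $\THH(k,U^{\otimes p})$ is $Y_\beta=\THH(k)\wedge(\beta^p)_+$ with the diagonal action. It remains to prove that
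\[
Y=\cofib\Big(\varinjlim_{\beta'\subset\beta\text{ finite}}Y_{\beta'}^{tC_p}\longrightarrow Y_\beta^{tC_p}\Big)
\]
vanishes. The class $u$ gives an equivariant map $\Sigma^2Y_\beta\to Y_\beta$ whose cofiber is the discrete module $U^{\otimes p}$. Tate cohomology of discrete $C_p$-modules commutes with filtered colimits, so $u$ acts invertibly on $Y$. On the other hand, $Y$ is a module over $\THH(k)^{tC_p}$, and the image $pt^{-1}$ of $u$ in that ring is zero. Hence $Y=0$.
\end{proof}

\begin{prp}\label{PRP.Segal}
The Frobenius $\varphi:C\to C^{tC_p}$ is an isomorphism on $\pi_m$ for all $m\geq0$.
\end{prp}

\begin{proof}
We first show that its fiber is bounded above. By (T5) and Lemma~\ref{LEM.pro}, used with $s=1$ and $s=p$, this fiber is the total cofiber of
\[
\xymatrix{
S(k,k)\ar[r]\ar[d]&S(A,A)\ar[d]\\
S(A,A)\ar[r]&\varprojlim_nS(Q,Q_n).
}
\]
The square factors through $S(Q,Q)$, and the fiber of $S(Q,Q)\to\varprojlim S(Q,Q_n)$ is $\varprojlim S(Q,J^n)$. As $S(k,k)$ is bounded above, it suffices to prove the following two claims.

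\emph{Claim 1. The map $S(A,A)\oplus S(A,A)\to S(Q,Q)$ is an isomorphism on $\pi_m$ for large $m$.}
Apply Lemma~\ref{LEM.S} to $0\to\Om^1_R\to R\otimes R\to R\to0$. We get isomorphisms $\pi_mS(R,R)\cong\pi_{m-1}S(R,\Om^1_R)$ for $m\geq2$, natural in $R$. By Lemmas~\ref{LEM.Q}(1) and~\ref{LEM.S}(2),
\[
S(Q,\Om^1_Q)\simeq\bigoplus_iS\big(A,\Om^1_A\otimes_A{}_iQ_i\big)
\simeq\bigoplus_i\Big(S(A,\Om^1_A)\oplus S\big(A,\Om^1_A\otimes_A{}_iJ_i\big)\Big),
\]
and $\theta_i$ induces the inclusion of the $i$th copy of $S(A,\Om^1_A)$. The bimodule ${}_iJ_i$ is free, and hence so is $\Om^1_A\otimes_A{}_iJ_i$. The remaining summands are therefore $0$-truncated.

\emph{Claim 2. The map $\pi_mS(Q,J^{n+1})\to\pi_mS(Q,J^n)$ is zero for all $m\geq3$ and all $n$.}
Let $M$ be a $Q$-bimodule that is free as a left and as a right module. Put $M'=\Om^1_Q\otimes_QM$ and $L(M)=M'\otimes_Q\Om^1_Q$. There are natural exact sequences
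\[
0\to M'\to Q\otimes M\to M\to0,\qquad0\to L(M)\to M'\otimes Q\to M'\to0.
\]
Their middle terms are free bimodules, because $M$ is free on the right and $M'$ is free on the left. Therefore $\pi_mS(Q,M)\cong\pi_{m-2}S(Q,L(M))$ for $m\geq3$, naturally in $M$. By Lemma~\ref{LEM.Q}(1),
\[
L(M)=\bigoplus_{i,j}L_{ij}(M),\qquad
L_{ij}(M)=Q\otimes_{\theta_i}\Om^1_A\otimes_A{}_iM_j\otimes_A\Om^1_A\otimes_{\theta_j}Q,
\]
and $L_{ij}(M)$ is a free $Q$-bimodule whenever ${}_iM_j$ is a free $A$-bimodule. By Lemma~\ref{LEM.Q}(3), for each pair $(i,j)$ one of $L_{ij}(J^{n+1})$ and $L_{ij}(J^n)$ is free. So $L(J^{n+1})\to L(J^n)$ factors through a free bimodule, and the claim follows from Lemma~\ref{LEM.S}(3).

Thus $\varphi$ is an isomorphism on $\pi_mC$ for large $m$. By Proposition~\ref{PRP.HH}, multiplication by $\sigma$ is an isomorphism $\pi_mC\to\pi_{m+2}C$ for every $m\geq0$. Since $\varphi(\sigma x)=\varphi(\sigma)\varphi(x)$ and $\varphi(\sigma)$ is a unit, descending induction gives the result for all $m\geq0$.
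\end{proof}

\subsection{The comparison theorem}

We return to an arbitrary prime field.

\begin{prp}\label{PRP.TC}
The spectrum $\varprojlim\TC(C_n)$ is $1$-truncated.
\end{prp}

\begin{proof}
If $k=\Q$, this spectrum is $\bar C^{h\T}$, and Proposition~\ref{PRP.HH} applies. Let $k=\F_p$. By (T2) and (T5), it is the fiber of $\varphi^{h\T}-\can:C^{h\T}\to C^{t\T}$. We show that this map is bijective on $\pi_m$ for $m\geq2$.

By Proposition~\ref{PRP.Segal}, the fiber of $\varphi$ is $(-1)$-truncated. So is the fiber of $\varphi^{h\T}$, and hence $\varphi^{h\T}$ is bijective on $\pi_m$. The cofiber of $u:\Sigma^2C^{h\T}\to C^{h\T}$ is $1$-truncated by Proposition~\ref{PRP.HH}, so $u:\pi_{m-2}C^{h\T}\to\pi_mC^{h\T}$ is bijective. The formula $\can(ux)=p\,t^{-1}\can(x)$ then shows that $\can$ is $p$ times a homomorphism on $G=\pi_mC^{h\T}$. Consequently
\[
\varphi^{h\T}-\can=\varphi^{h\T}\circ(1-pg)
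\]
for some endomorphism $g$ of $G$. The map $1-pg$ induces the identity on $G/p$ and on the $p$-torsion subgroup $G[p]$. The group $G$ is derived $p$-complete, because $C^{h\T}$ is $p$-complete. It follows that $1-pg$ is bijective.
\end{proof}

\begin{dfn}\label{DFN.W}
Set
\[
\cW(A)=\varprojlim_n\cofib\big(\theta_{0*}:K(A)\to K(Q_n)\big),
\]
and let $\delta:K(A)\to\cW(A)$ be the map induced by $\theta_1$.
\end{dfn}

Since $\theta_0$ splits $Q_n\to A$, the $n$th cofiber is canonically the relative spectrum $K(Q_n,J/J^n)$. Under this identification $\delta=\theta_{1*}-\theta_{0*}$.

\begin{thm}\label{THM.main}
Let $A$ be an algebra over a field. The map $\delta$ factors naturally as
\[
K(A)\xrightarrow{\trc}\TC(A)\xrightarrow{\delta'}\cW(A),
\]
where $\delta'$ is bijective on $\pi_m$ for $m\geq2$ and injective on $\pi_1$. In particular,
\[
\pi_m\varprojlim_nK\big((A*A)/J^n\big)\cong K_m(A)\oplus\TC_m(A)\qquad(m\geq2).
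\]
\end{thm}

\begin{proof}
By (T1), the cyclotomic trace identifies $\cW(A)$ with the limit of the cofibers of $\theta_{0*}:\TC(A)\to\TC(Q_n)$. Let $\delta'$ be induced by $\theta_1$. Then $\delta=\delta'\circ\trc$ by naturality of the trace. The square \eqref{EQN.square} factors $\delta'$ as
\[
\TC(A)\longrightarrow\cofib\big(\TC(k)\to\TC(A)\big)\longrightarrow\cW(A).
\]
The cofibers of these two maps are $\Sigma\TC(k)$ and $\varprojlim\TC(C_n)$. Both are $1$-truncated, by (T2) and Proposition~\ref{PRP.TC}. So the cofiber of $\delta'$ is $1$-truncated, which is the assertion.
\end{proof}

It follows that the cyclotomic trace measures exactly whether a class can vary in a formal family of homomorphisms.

\begin{cor}
Let $m\geq1$ and $x\in K_m(A)$. Then $\trc(x)=0$ if and only if the following holds: for every algebra $B$, every ideal $I\subset B$, and all homomorphisms $f_0,f_1:A\to B$ that agree modulo $I$, the classes $f_{0*}x$ and $f_{1*}x$ have the same image in $\pi_m\varprojlim K(B/I^n)$.
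\end{cor}

\begin{proof}
Such a pair defines a map $Q\to B$ that carries $J$ into $I$. So the condition is equivalent to $\delta(x)=0$, and $\delta'$ is injective on $\pi_m$.
\end{proof}

\begin{rmk}
The range in Theorem~\ref{THM.main} is sharp. Let $A=k\times k$, so that $\TC_1(A)=0$, and let $e=(1,0)$. Send $\theta_0(e)$ and $\theta_1(e)$ to the idempotents
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1-x^2&x\\x-x^3&x^2\end{pmatrix}
\]
over $k[x]$. They agree modulo $x$, and the image of $1+q(e)$ has determinant $1-x^2$. Hence $\pi_1\cW(A)\neq0$.
\end{rmk}

\section{Differential $K$-theory of an algebra}\label{SEC.diffK}

We now define the differential $K$-theory spectrum and describe its zeroth homotopy group by connections. We then compare it with the group of Section~\ref{SEC.PPRS} and derive the hexagon.

\subsection{Differential $K$-theory with Grothendieck connections}

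\begin{dfn}
For a calculus $\Om$ on $A$, define $\cW(A,\Om)$ and $\delta$ as in Definition~\ref{DFN.W}, using the rings $Q_n\Om$ of Construction~\ref{CNS.star}. The \define{differential $K$-theory spectrum} is
\[
\hK(A,\Om)=\fib\big(\delta:K(A)\to\cW(A,\Om)\big).
\]
We write $\hK_m(A,\Om)$ for its homotopy groups and set $W(A,\Om)=\pi_1\cW(A,\Om)$. When $\Om=\Om_A$ we omit it from the notation.
\end{dfn}

The spectrum $\hK(A)$ is a functor of the algebra alone, and it maps naturally to $\hK(A,\Om)$ for every calculus. A nilpotent extension is bijective on $K_0$ and surjective on $K_1$, so $\pi_0\cW(A,\Om)=0$. We obtain an exact sequence
\begin{equation}\label{EQN.exact}
K_1(A)\xrightarrow{\delta}W(A,\Om)\xrightarrow{a}\hK_0(A,\Om)\xrightarrow{I}K_0(A)\to0.
\end{equation}

\begin{dfn}
Let $M$ be a finitely generated projective right $A$-module, and put $M_i=M\otimes_{\theta_i}\hQ\Om$. A \define{Grothendieck connection} on $M$ is an isomorphism $\phi:M_1\to M_0$ that induces the identity of $M$ modulo forms of positive degree. If $\phi'$ is another one, the \define{Whitehead torsion} $[\phi'\phi^{-1}]\in W(A,\Om)$ is the image of the class of $\phi'\phi^{-1}$ in $K_1(\hQ\Om)$.
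\end{dfn}

\begin{exa}\label{EXA.phiD}
Let $D$ be an ordinary connection on $M$. In $M_0$ we have
\[
(m+Dm)*(a+da)=ma+m\otimes da+D(m)a=ma+D(ma).
\]
So $\phi_D(m\otimes x)=(m+Dm)*x$ is a well-defined map $M_1\to M_0$. It is the identity modulo a pronilpotent ideal, and is therefore a Grothendieck connection. The construction respects isomorphisms and direct sums, and it involves no denominators. If $M=A^r$ and $D=d+\alpha$, the matrix of $\phi_D$ is $1+\alpha$.
\end{exa}

A Grothendieck connection gives a path from $\theta_{1*}[M]$ to $\theta_{0*}[M]$ in the $K$-theory space of $\hQ\Om$, and hence a null-homotopy of $\delta[M]$. It therefore defines a class $[M,\phi]\in\hK_0(A,\Om)$. Changing $\phi$ changes the path by a loop. With the sign of $a$ chosen accordingly,
\begin{equation}\label{EQN.relations}
[M\oplus N,\phi\oplus\psi]=[M,\phi]+[N,\psi],\qquad[M,\phi']=[M,\phi]+a[\phi'\phi^{-1}].
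\end{equation}

\begin{prp}\label{PRP.presentation}
The group $\hK_0(A,\Om)$ is generated by the group $W(A,\Om)$ and the isomorphism classes of pairs $(M,\phi)$, subject only to \eqref{EQN.relations}.
\end{prp}

\begin{proof}
Let $G$ be the abelian group with this presentation. Every $M$ has a connection, so the quotient of $G$ by the image of $W(A,\Om)$ is $K_0(A)$. A matrix $g\in\GL_r(A)$ is an isomorphism from $(A^r,\theta_0(g)^{-1}*\theta_1(g))$ to $(A^r,1)$. Hence $\delta[g]$ maps to zero in $G$. Comparison with \eqref{EQN.exact} shows that $G\to\hK_0(A,\Om)$ is bijective.
\end{proof}

\subsection{Cycle maps}

In this subsection $k=\Q$ and $\Om$ is bounded. Thus $\hQ\Om=(\Om,*)$ is a split nilpotent extension of $A$, and $W(A,\Om)$ is the kernel of $K_1(\Om,*)\to K_1(A)$. We need the degree one case of Goodwillie's theorem in explicit form.

\begin{lem}\label{LEM.log}
Let $I$ be a nilpotent ideal in a $\Q$-algebra $B$ such that $B\to B/I$ splits. Then $\tr\log$ is an isomorphism from the kernel of $K_1(B)\to K_1(B/I)$ onto $I/[B,I]$, with inverse $x\mapsto[e^x]$.
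\end{lem}

\begin{proof}
By the splitting, the kernel is $\GL(I)/[\GL(B),\GL(I)]$. The Baker--Campbell--Hausdorff formula shows that $\tr\log$ is a conjugation invariant homomorphism $\GL(I)\to I/[B,I]$. By row reduction, the kernel is generated by the classes $[e^x]$ with $x\in I$. The map $x\mapsto[e^x]$ is additive, since the commutator subgroup of $1+I$ is $\exp[I,I]$ by the Malcev correspondence. For $b\in B$, put $y=\sum_j(xb)^jx/(j+1)!$. Then $e^{bx}=1+by$ and $e^{xb}=1+yb$, and these units have the same class in $K_1(B)$. So $x\mapsto[e^x]$ is a surjection from $I/[B,I]$ with left inverse $\tr\log$.
\end{proof}

Let $T:\Om\to\cO(\Om)$ take a form to the class of its odd part. This is a trace for the product $*$. Indeed, if $\om$ and $\eta$ are both even, then $T(\om*\eta)=0$. If their parities differ, then $T(\om*\eta)=\om\eta=\eta\om=T(\eta*\om)$. If both are odd, then
\[
T(\om*\eta)-T(\eta*\om)=-\om\,d\eta+\eta\,d\om=d(\om\eta)=0
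\]
in $\cO(\Om)$.

\begin{dfn}
Let $c:W(A,\Om)\to\cO(\Om)$ be $T\circ\tr\log$, followed by division by $j!$ in degree $2j+1$. The logarithm is taken with respect to $*$. By Lemma~\ref{LEM.log}, $c$ is a surjective homomorphism.
\end{dfn}

\begin{thm}\label{THM.torsion}
For any two connections $D_0,D_1$ on $M$,
\[
c\big[\phi_{D_1}\phi_{D_0}^{-1}\big]=\KCS(D_0,D_1).
\]
\end{thm}

\begin{proof}
Neither side changes if we add a module with a fixed connection. So we may assume that $M=A^r$ and $D_t=d+\alpha_t$. Let $x_t$ be the $*$-inverse of $1+\alpha_t$. It is polynomial in $t$. Since $T$ is a trace,
\[
T\tr\log(1+\alpha_1)-T\tr\log(1+\alpha_0)=\int_0^1T\tr(\dot\alpha_t*x_t)\,dt.
\]
Drop the index $t$, and put $y=x-dx$ and $F=d\alpha+\alpha^2$. The equation $(1+\alpha)*x=1$ reads $x+\alpha y=1$. It gives $dy=dx=x-y=1-\alpha y-y$. Applying $1-d$ to the same equation, we find
\[
1=y+\alpha y-(d\alpha)y+\alpha\,dy=(1-F)y+\alpha.
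\]
So $y=(1-F)^{-1}(1-\alpha)$, where the products and the inverse are the ordinary ones. The odd part of $\dot\alpha*x=\dot\alpha y$ is therefore $\sum_j\dot\alpha F^j$. Dividing by $j!$ in degree $2j+1$ gives \eqref{EQN.KCS}.
\end{proof}

\begin{cor}\label{COR.cycle}
There is a natural surjective homomorphism
\[
\mathtt{cycle}:\hK_0(A,\Om)\to\hK_0^{\Ka}(A,\Om),\qquad[M,\phi_D]+a(w)\mapsto[M,D,c(w)],
\]
whose kernel is $a(\ker c)$.
\end{cor}

\begin{proof}
Send $w$ to $a(c(w))$, and send $(M,\phi)$ to $[M,D,c[\phi\phi_D^{-1}]]$ for any connection $D$. By Theorem~\ref{THM.torsion}, the latter class does not depend on $D$. The relations \eqref{EQN.relations} are respected, so Proposition~\ref{PRP.presentation} gives the homomorphism. For $g\in\GL_r(A)$ we have $\theta_0(g)^{-1}*\theta_1(g)=1+g^{-1}dg$. Theorem~\ref{THM.torsion} thus gives $c\circ\delta=\ch_1$. Surjectivity and the description of the kernel follow by comparing \eqref{EQN.exact} with \eqref{EQN.PPRS}.
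\end{proof}

\begin{thm}\label{THM.manifold}
Let $X$ be a compact smooth manifold, let $A=C^\infty(X;\C)$, and let $\Om$ be the de~Rham algebra. Then the cycle map is bijective. Thus, naturally in $X$,
\[
\hK^0(X)\cong\pi_0\fib\Big(\theta_{1*}-\theta_{0*}:K(A)\to K\big((\Om,*),\Om^{>0}\big)\Big).
\]
\end{thm}

\begin{proof}
By Corollary~\ref{COR.cycle} and \eqref{EQN.exact}, we must show that $\ker c\subset\delta K_1(A)$. For a function $f$ and odd forms $\om,\eta$, we compute
\[
f*\om-\om*f=\om\,df,\qquad\om*\eta-\eta*\om=2\om\eta+d(\om\eta).
\]
Since $X$ embeds in a Euclidean space, every even form of positive degree is a finite sum of forms $\om\,df$. Hence the span of the $*$-commutators of $\Om$ with $\Om^{>0}$ contains all even forms of positive degree, together with their differentials. Modulo this span, the kernel of $T$ on $\Om^{>0}$ consists of the forms $df$. As $df*df=0$, Lemma~\ref{LEM.log} shows that $\ker c$ consists of the classes $[1+df]$. Finally, $1+df=\theta_0(e^f)^{-1}*\theta_1(e^f)$, so $[1+df]=\delta[e^f]$.
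\end{proof}

\subsection{Hexagon diagram}

We return to an arbitrary prime field and to the universal calculus.

\begin{nta}
Let $K^{\inv}(A)$ be the fiber of $\trc:K(A)\to\TC(A)$. Let $\cZ(A)$ be the fiber of the map $\delta'$ in Theorem~\ref{THM.main}, and set $Z(A)=\pi_0\cZ(A)$. The factorization $\delta=\delta'\circ\trc$ induces the \define{curvature map} $R:\hK(A)\to\cZ(A)$. We write $d:W(A)\to Z(A)$ for the composite $R\circ a$.
\end{nta}

The sequence in part (2) below is the analogue of the de~Rham sequence
\[
0\to H^{\odd}\to\Om^{\odd}/\mathrm{Im}(d)\to\Om^{\even}_{\mathrm{closed}}\to H^{\even}\to0.
\]

\begin{thm}\label{THM.hexagon}
Let $A$ be an algebra over a field of any characteristic. The following statements hold naturally in $A$.
\begin{enumerate}
\item For $m\geq1$, we have $\hK_m(A)\cong K_m^{\inv}(A)$.
\item The sequence $0\to\TC_1(A)\to W(A)\xrightarrow{d}Z(A)\to\TC_0(A)\to0$ is exact.
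\item The diagram
\[
\xymatrix@C=0.9em{
&K_0^{\inv}(A)\ar[rr]\ar@{^{(}->}[dr]&&K_0(A)\ar[dr]^{\trc}\\
\TC_1(A)\ar[ur]\ar[dr]&&\hK_0(A)\ar@{->>}[ur]^{I}\ar[dr]^{R}&&\TC_0(A)\\
&W(A)/\delta K_1(A)\ar@{^{(}->}[ur]^{a}\ar[rr]_-{d}&&Z(A)\ar@{->>}[ur]
}
\]
commutes. Its upper and lower boundaries and its two diagonals are exact, and the marked arrows are injective or surjective as indicated. The image of $R$ consists of the elements whose class in $\TC_0(A)$ comes from $K_0(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
The factorization $\delta=\delta'\circ\trc$ gives a cartesian square
\[
\xymatrix{
\hK(A)\ar[r]^{I}\ar[d]_{R}&K(A)\ar[d]^{\trc}\\
\cZ(A)\ar[r]&\TC(A),
}
\]
with vertical fibers $K^{\inv}(A)$ and horizontal cofibers $\cW(A)$. Theorem~\ref{THM.main} says precisely that $\pi_m\cZ(A)=0$ for $m\geq1$. The long exact sequence of $R$ therefore gives (1), as well as the exact diagonal $0\to K_0^{\inv}(A)\to\hK_0(A)\to Z(A)$. The long exact sequence of the bottom row gives (2), since $\pi_0\cW(A)=0$.

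The other diagonal is \eqref{EQN.exact}. The upper boundary is part of the long exact sequence of $\trc$. The lower boundary is exact by (2), because $\delta K_1(A)$ lies in the image of $\TC_1(A)$. All the maps come from the cartesian square, so the diagram commutes once the sign of the boundary map $\TC_1(A)\to K_0^{\inv}(A)$ is chosen to match that of $a$. The image of $R$ is read off from the Mayer--Vietoris sequence of the square.
\end{proof}

\appendix

\section{Odd differential $K$-theory as a Whitehead group}\label{SEC.odd}

Let $X$ be a compact smooth manifold with complex-valued de~Rham algebra $\Om$, and put $V=\Om^{\even}/d\Om^{\odd}$. We use the standard model of $\hK^{-1}(X)$, with complex coefficients (compare \cite[\S9]{FL} and \cite{TWZ}). Its elements are pairs $(g,\om)\in\GL(C^\infty(X;\C))\times V$, added by block sum. For every piecewise smooth path $g_t$ one imposes the relation $(g_1,\om)\sim(g_0,\om+\CS(g_\bullet))$, where
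\[
\CS(g_\bullet)=\sum_{j\geq0}\frac{(-1)^j\,j!}{(2\pi i)^{j+1}(2j)!}\int_0^1\tr\big(g_t^{-1}\dot g_t\,(g_t^{-1}dg_t)^{2j}\big)\,dt.
\]

\begin{dfn}[see \cite{CQ1}]
The \define{Fedosov algebra} $R_X$ is $\Om^{\even}$ with the associative product $\om\circ\eta=\om\eta-d\om\,d\eta$.
\end{dfn}

\begin{thm}\label{THM.odd}
There is an isomorphism $K_1(R_X)\cong\hK^{-1}(X)$, natural in $X$, that sends the class of a smooth map $g:X\to\GL_r(\C)$ to $[g,0]$.
\end{thm}

\begin{proof}
A matrix over $R_X$ is invertible exactly when its part of degree zero is. The projection $T:R_X\to V$ satisfies $T(\om\circ\eta)=T(\om\eta)$, so it is a trace. It is continuous for the Fr\'echet topologies, since the exact forms are a closed subspace. Following de~la~Harpe and Skandalis \cite{dlHS}, for a piecewise smooth path $G_t$ in $\GL_r(R_X)$ put
\[
\Delta(G_\bullet)=\int_0^1T\tr\big(G_t^{\circ-1}\circ\dot G_t\big)\,dt,
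\]
where $G^{\circ-1}$ is the inverse for $\circ$. By the trace property, $\Delta$ is additive under pointwise products and invariant under homotopies with fixed endpoints.

Let $\mathcal G$ be the quotient of $\GL(R_X)\times V$ by the normal subgroup of all pairs $(G_1,-\Delta(G_\bullet))$ with $G_0=1$. A path of unipotent triangular matrices has $\Delta=0$, so elementary matrices vanish in $\mathcal G$. By Whitehead's lemma, $\mathcal G$ is abelian, its group law agrees with block sum, and $G\mapsto(G,0)$ induces a homomorphism $h:K_1(R_X)\to\mathcal G$.

We first identify $\mathcal G$ with $\hK^{-1}(X)$. For an invertible matrix of functions $g$, the form $g\circ g^{-1}=1+(dg\,g^{-1})^2$ is closed. Hence $g^{\circ-1}=(1+(g^{-1}dg)^2)^{-1}g^{-1}$, and
\[
\Delta(g_\bullet)=\sum_{j\geq0}(-1)^j\int_0^1\tr\big(g_t^{-1}\dot g_t\,(g_t^{-1}dg_t)^{2j}\big)\,dt.
\]
This differs from $\CS(g_\bullet)$ by a nonzero factor in each degree. Rescaling $V$ by these factors gives a homomorphism $\hK^{-1}(X)\to\mathcal G$. Shrinking the components of positive degree linearly to zero is a deformation retraction of $\GL_r(R_X)$ onto $\GL_r(C^\infty(X;\C))$. Applied to matrices, it shows that this homomorphism is surjective. Applied to paths, it shows that the homomorphism is injective.

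It remains to show that $h$ is bijective. For even forms $x$ and $y$, the ordinary exponentials satisfy
\[
e^x\circ e^y=e^{x+y-dx\,dy},\qquad e^x\circ e^y\circ e^{-x}\circ e^{-y}=e^{-2\,dx\,dy}.
\]
The second formula shows that $[e^{dx\,dy}]=0$ in $K_1(R_X)$. By the first, the map $x\mapsto[e^x]$ is additive when one summand is closed, and then it is additive in general. Every exact even form is a finite sum of forms $dx\,dy$. We therefore obtain a homomorphism
\[
\varepsilon:V\to K_1(R_X),\qquad\varepsilon(Tx)=[e^x].
\]
The path $e^{tx}$ has $\Delta=Tx$, so $h(\varepsilon(v))=(1,v)$ for all $v\in V$. Thus $h$ is surjective.

For injectivity, it suffices to show that $[G_1]=\varepsilon(\Delta(G_\bullet))$ for every path with $G_0=1$. Subdivide the path and translate each piece so that it starts at $1$. Both sides are additive, so we may assume that the degree zero part of $G_t$ stays uniformly close to $1$. Gaussian elimination then gives
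\[
G_t=L_t\circ\operatorname{diag}\big(e^{x_{1,t}},\dots,e^{x_{r,t}}\big)\circ U_t,
\]
where $L_t$ and $U_t$ are unipotent triangular, all factors are piecewise smooth in $t$, and $x_{i,0}=0$. Hence $\Delta(G_\bullet)=\sum_iTx_{i,1}$ and $[G_1]=\sum_i[e^{x_{i,1}}]$, as required.
\end{proof}

\end{document}
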